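\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ta}{\tilde a}
\newcommand{\nb}{\bar n}

\begin{document}
\title{Steady state of cold atoms in a driven cavity at arbitrary pump strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the steady state of cold atoms which tunnel in a double well or a finite lattice and couple dispersively to a driven, damped cavity mode. It is close to a mixture of atomic number sectors, each accompanied by a coherent field, with weights that have a closed form for the double well. We prove an error bound that is linear in the atomic energy scale and uniform in the pump strength. The equal populations known for a weak pump are one limit of this result. In the opposite limit, for any fixed tunneling and interaction, the population of a number state in the double well is proportional to the cube of its photon number, so that the atoms tune the cavity into resonance. We also prove that the populations follow a rate equation uniformly in time, with a relaxation time that grows as the sixth power of the pump amplitude.
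\end{abstract}
\maketitle

\section{Introduction}

Atoms that couple dispersively to a cavity mode shift its resonance, and the photons in turn shift the energies of the atoms \cite{review}. The first effect allows the number statistics of lattice atoms to be read from the cavity transmission \cite{mekhov}, and number states to be prepared conditionally on photodetection \cite{reduction}. The second effect decides which atomic state survives after many tunneling times.

Zhang, Liu, and Zhou \cite{zlz} studied this question for $N$ bosons in a double well. They argued that, when the pump is weak and the tunneling and interaction are small compared with the cavity loss rate, all $N+1$ number states become equally populated. The transmission spectrum then consists of $N+1$ Lorentzians of relative height $1/(N+1)$. The populations at stronger pumping and the relaxation time were obtained only numerically.

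Later work on lattices has concentrated on transverse pumping. Halati, Sheikhan, and Kollath found a totally mixed atomic state by adiabatic elimination \cite{halati}, and Bezvershenko \emph{et al.} obtained an effective temperature from the fluctuations about the mean field \cite{rosch}. The closest method is the dressed-state rate equation of Tolle \emph{et al.} \cite{tolle}, which keeps the light--matter coupling exactly, treats tunneling to second order, and discards coherences between degenerate configurations. For $N=1$ the double well is a driven qubit under dispersive readout. Its line shape is known \cite{gambetta06}, and its jump rates have been derived for nearly indistinguishable cavity fields \cite{gambetta08} and measured \cite{slichter}. These treatments give no error bound for the steady state. Rigorous adiabatic elimination, as in Ref.~\cite{azouit}, concerns a fixed finite-dimensional fast system. It does not control a weak pump, where the decoherence rate vanishes, or a strong pump, where the photon number diverges.

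The aim of this paper is to find the steady state over the whole range of pump strengths, with a single error bound. The bound vanishes for slow atomic motion, uniformly in the pump. For the double well, and for lattices with nondegenerate cavity shifts, it also vanishes for a strong pump at fixed tunneling and interaction. In this limit the populations obey a law that depends neither on the atomic Hamiltonian nor on the lattice geometry: they are proportional to the \emph{cube} of the Lorentzian photon number. To our knowledge, neither this law nor the uniform bound has been obtained before.

In Sec.~\ref{s2} we specify the model. Section~\ref{s3} treats the short-time behavior and the transition rates, and then the steady state and the approach to it. Section~\ref{s4} contains a summary. The dressed states used in the proof are constructed in Appendix~\ref{appA}, and the auxiliary inequalities are proved in Appendix~\ref{appB}.

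\section{Basic model and the Hamiltonian}
\label{s2}

In the frame rotating at the pump frequency, and with $\hbar=1$, the system obeys
\begin{align}
\dot\rho&=\cL\rho=-i[H,\rho]+\kappa(2a\rho a^\dagger-a^\dagger a\rho-\rho a^\dagger a),\label{me}\\
H&=H_a+\Omega\,a^\dagger a+\eta(a+a^\dagger).
\end{align}
Here $\eta>0$ is the pump amplitude and $\kappa>0$ the cavity loss rate. The Hermitian operators $H_a$ and $\Omega$ act on an atomic space of finite dimension $D\ge2$. For the double well of Ref.~\cite{zlz},
\begin{equation}
H_a=-t(b_1^\dagger b_2+b_2^\dagger b_1)+\frac u2\sum_{j=1,2}n_j(n_j-1),\qquad \Omega=U_0n_1-\Delta ,
\end{equation}
with $t,U_0\neq0$, $n_j=b_j^\dagger b_j$, and $n_1+n_2=N$. On a lattice, $\Omega=U_0\sum_jJ_jn_j-\Delta$, where $J_j$ is the overlap of site $j$ with the cavity mode \cite{mekhov}.

We write $\Omega=\sum_x\omega_xP_x$ with distinct $\omega_x$, call the range of the projector $P_x$ sector $x$, and put $\omega_{yx}=\omega_y-\omega_x$. The blocks of an operator are $Y_{yx}=P_yYP_x$. To keep track of the atomic energy scale, let
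\begin{equation}
H_a=\epsilon h,\qquad 0<\epsilon\le1,\qquad h=h_0+v,\qquad h_0=\sum_xh_{xx}.
\end{equation}
Since $h$ is arbitrary, the condition $\epsilon\le1$ does not require $H_a$ to be small.

We assume that only multiples of the identity commute with both $h$ and $\Omega$, and consider two cases:
\begin{itemize}
\item[(i)] every sector is one-dimensional;
\item[(ii)] the sectors have any dimensions, but can be numbered so that $v_{yx}=0$ unless $y=x\pm1$.
\end{itemize}
The double well belongs to both cases, with $x=m=n_1$. Case (i) covers any connected finite lattice with generic $J_j$. Case (ii) covers lattices with $J_j\in\{0,1\}$ and no additional conserved quantity. An example is an open Bose--Hubbard chain with only its first site illuminated. There the algebra generated by $n_1$ and $H_a$ contains $b_1^\dagger b_2$, hence $n_2=n_1-[b_1^\dagger b_2,b_2^\dagger b_1]$, hence $b_2^\dagger b_3$, and so on, and is therefore irreducible.

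We set $\kappa=1$ in all estimates and keep it in explicit formulas. Positive constants $C,c$ and the symbols $O(\cdot)$ may depend on $h$ and $\Omega$, but not on $\epsilon$, $\eta$, or the time $\tau$. Unless stated otherwise, $\|\cdot\|$ is the trace norm, and $\|\cdot\|_2$ is the Hilbert--Schmidt or vector norm.

\section{Analysis of the master equation}
\label{s3}

\subsection{Short-time behavior}

We split off the tunneling between sectors by writing $\cL=\cL_0-i\epsilon[v,\cdot\,]$. The generator $\cL_0$ preserves each block. It is the sum of the atomic rotation $-i\epsilon[h_0,\cdot\,]$ and a commuting field part, denoted by $\cL_{yx}$ on the block $(y,x)$. In sector $x$ the field relaxes to the coherent state $\sigma_x=|\alpha_x\rangle\langle\alpha_x|$ \cite{zlz,klimov}, where
\begin{equation}
\alpha_x=-\frac{i\eta}{z_x},\qquad z_x=\kappa+i\omega_x,\qquad \nb_x=|\alpha_x|^2=\frac{\eta^2}{\kappa^2+\omega_x^2}.
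\end{equation}
Let $Y_d=\sum_xY_{xx}$ and $Y_o=Y-Y_d$. We define $\Pi Y=\tr_fY_d$, where $\tr_f$ is the trace over the field. For a block-diagonal atomic matrix $q=\sum_xq_x$ we define $\cS q=\sum_xq_x\otimes\sigma_x$.

Three estimates are proved in Appendix~\ref{appB}. First, coherences between sectors decay whatever the state of the field:
\begin{equation}\label{decoh}
\|e^{\tau\cL_0}Y_o\|\le Ck(\tau)\|Y\|,\qquad
k(\tau)=\begin{cases}e^{-c\eta^2\tau^5},&\tau<1,\\ e^{-c\eta^2\lfloor\tau\rfloor},&\tau\ge1.\end{cases}
\end{equation}
The same bound holds for $e^{\tau\cL_{yx}}$ with $y\ne x$. Note that
\begin{equation}
\theta:=\int_0^\infty k(\tau)\,d\tau\le C(\eta^{-2}+\eta^{-2/5}).
\end{equation}
Second, let $Y$ be a combination, with $O(1)$ coefficients, of a bounded number of states of mean photon number $O(\eta^2)$. If $\Pi Y=0$, then
\begin{equation}\label{relax}
\|e^{\tau\cL_0}Y_d\|\le C\eta e^{-\tau}.
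\end{equation}
Third, the full evolution (\ref{me}) preserves the set of states with
\begin{equation}\label{mom}
\langle a^{\dagger j}a^j\rangle\le(\eta/\kappa)^{2j},\qquad j=1,2,\ldots
\end{equation}
This set contains at least one steady state, and every steady state belongs to it.

We next compute the transition rates out of a fixed sector $x$. Put $\ta=a-\alpha_x$. Expanding the dissipator about $\alpha_x$ turns Eq.~(\ref{me}) into
\begin{equation}\label{G}
\cL\rho=G\rho+\rho G^\dagger+2\kappa\,\ta\rho\ta^\dagger,\qquad
G=\sum_yP_y\otimes G_y-i\epsilon h,\qquad G_y=-z_x\ta^\dagger\ta-i\omega_{yx}a^\dagger a .
\end{equation}
For $y\ne x$ the operators $G_y$ and $G_y-z_y$ are invertible, and in operator norm (Appendix~\ref{appB})
\begin{equation}\label{res}
\|G_y^{-1}\|_{\rm op}+\|(G_y-z_y)^{-1}\|_{\rm op}\le C\eta^{-2}.
\end{equation}
Since $\ta|\alpha_x\rangle=0$, we have $\cL_{yx}(|\phi\rangle\langle\alpha_x|)=G_y|\phi\rangle\langle\alpha_x|$. The integrated coherence is therefore
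\begin{equation}\label{I}
I_{yx}:=\int_0^\infty\tr\big(e^{\tau\cL_{yx}}\sigma_x\big)\,d\tau=-\langle\alpha_x|G_y^{-1}|\alpha_x\rangle .
\end{equation}
To evaluate it, write $e^{\tau G_y}|\alpha_x\rangle=f e^{\beta\ta^\dagger}|\alpha_x\rangle$. Then $\dot\beta=-z_y\beta-i\omega_{yx}\alpha_x$ and $\dot f/f=-i\omega_{yx}(\alpha_x^*\beta+\nb_x)$, so that
\begin{equation}
f(\tau)=\exp\big[-\Lambda\tau+\mu(1-e^{-z_y\tau})\big],\qquad
\Lambda=\frac{i\omega_{yx}\eta^2}{z_x^*z_y},\qquad \mu=\frac{\omega_{yx}^2\nb_x}{z_y^2}.
\end{equation}
This is the dispersive line-shape function of Ref.~\cite{gambetta06}, and $I_{yx}=\int_0^\infty f\,d\tau$ is the counterpart of the rate integral of Ref.~\cite{tolle}. Integration by parts gives $\Lambda I(\Lambda)=1+\mu z_yI(\Lambda+z_y)$. Iterating this relation, we find
\begin{equation}\label{R}
R_{yx}:=\operatorname{Re}I_{yx}=\operatorname{Re}\Big[\frac1\Lambda\,{}_1F_1\Big(1;1+\frac{\Lambda}{z_y};\mu\Big)\Big].
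\end{equation}

A second form of $R_{yx}$ shows that it is positive. Let $\phi_y=G_y^{-1}|\alpha_x\rangle$. From $G_y+G_y^\dagger=-2\kappa\ta^\dagger\ta$ and $[G_y,\ta]=z_y\ta+i\omega_{yx}\alpha_x$ we obtain
\begin{equation}\label{Rpos}
R_{yx}=\kappa\|\ta\phi_y\|_2^2>0,\qquad \ta\phi_y=i\omega_{yx}\alpha_x(G_y-z_y)^{-1}\phi_y .
\end{equation}

For a weak pump, $I_{yx}=1/\Lambda+\mu/\Lambda+O(\eta^2)$, where $\operatorname{Re}(1/\Lambda)=\kappa/\eta^2$ and $\mu/\Lambda=1/z_y-1/z_x$. For a strong pump, put $\nu=-i\omega_{yx}\nb_x$. Both $G_y-\nu$ and $G_y-z_y-\nu$ map $|\alpha_x\rangle$ to vectors of norm $O(\eta)$. By Eq.~(\ref{res}), each resolvent in Eq.~(\ref{Rpos}) then maps $|\alpha_x\rangle$ to $\nu^{-1}[|\alpha_x\rangle+O(\eta^{-1})]$. Thus
\begin{equation}\label{Rlim}
R_{yx}=\frac{\kappa}{\eta^2}\big[1+\nb_y-\nb_x+O(\eta^4)\big]\quad(\eta\to0),\qquad
R_{yx}=\frac{\kappa}{\omega_{yx}^2\nb_x^3}\big[1+O(\eta^{-1})\big]\quad(\eta\to\infty).
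\end{equation}
Together with continuity and positivity, these limits give, for all $\eta>0$,
\begin{equation}\label{gamma}
c\gamma\le\epsilon^2R_{yx}\le C\gamma,\qquad \gamma:=\epsilon^2\eta^{-2}(1+\eta)^{-4}.
\end{equation}

\subsection{Long-time behavior}

On block-diagonal atomic matrices we define the generator
\begin{equation}
\cW q=\epsilon^2\sum_{x\ne y}R_{yx}\big(2v_{yx}q_xv_{xy}-\{v_{xy}v_{yx},q_x\}\big).
\end{equation}
It has a stationary state $\pi=\sum_x\pi_xP_x$ of unit trace. In case (i), $\cW$ generates an irreducible Markov chain with rates $2\epsilon^2|v_{yx}|^2R_{yx}$, and $\pi$ is its stationary distribution. In case (ii), and in particular for the double well,
\begin{equation}\label{product}
\pi_x\propto\prod_{j<x}\frac{R_{j+1,j}}{R_{j,j+1}} .
\end{equation}
Indeed, the relation $\pi_xR_{yx}=\pi_yR_{xy}$ for neighboring sectors makes gain and loss cancel in $\cW\pi$. The product (\ref{product}) does not involve $H_a$.

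Our main result is the following. \emph{For all $\eta>0$ and $0<\epsilon\le1$, every steady state of Eq.~(\ref{me}) satisfies}
\begin{equation}\label{main}
\Big\|\rho_{st}-\sum_x\pi_xP_x\otimes|\alpha_x\rangle\langle\alpha_x|\Big\|\le C\delta',\qquad
\delta=\epsilon\,\frac{\ln(2+\eta/\kappa)}{(1+\eta/\kappa)^{2/5}},
\end{equation}
\emph{where $\delta'=\delta$ in case (i) and $\delta'=\delta+\epsilon^2$ in case (ii). The steady state is unique whenever $C\delta'<1$, and}
\begin{equation}\label{photon}
\Big|\langle a^\dagger a\rangle_{st}-\sum_x\pi_x\nb_x\tr P_x\Big|\le C(\eta/\kappa)^2\sqrt{\delta'} .
\end{equation}
We describe the consequences first and then give the proof.

\subsubsection{Populations and transmission spectrum}

The two limits in Eq.~(\ref{Rlim}) satisfy detailed balance on any graph, up to the stated errors. By Eq.~(\ref{mix}) below in case (i), and by Eq.~(\ref{product}) in case (ii),
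\begin{equation}\label{pilim}
\pi_x\propto1+2\nb_x+O(\eta^4)\quad(\eta\to0),\qquad
\pi_x\propto\nb_x^3\,[1+O(\eta^{-1})]\quad(\eta\to\infty).
\end{equation}
The first formula proves the equal populations of Ref.~\cite{zlz} with error $O(\epsilon+\eta^2)$, for any ratio of the tunneling rate to the decoherence rate. It also gives the leading correction when $\epsilon\ll\eta^2$.

In case (i), $\delta'\to0$ as $\eta\to\infty$ even at $\epsilon=1$. Hence, for the double well with \emph{any} fixed $t\ne0$ and $u$,
\begin{equation}\label{cube}
\lim_{\eta\to\infty}\langle m|\tr_f\rho_{st}|m\rangle
=\frac{[\kappa^2+(\Delta-U_0m)^2]^{-3}}{\sum_{m'=0}^N[\kappa^2+(\Delta-U_0m')^2]^{-3}} .
\end{equation}
The same law, with $\omega_x$ in place of $U_0m-\Delta$, holds on every lattice of case (i).

The exponent has a simple interpretation. With $n$ photons present, a neighboring sector is detuned by $\omega_{yx}n$ and is admixed with an amplitude proportional to $1/n$. The loss of one photon changes this amplitude by order $1/n^2$. The jump amplitude is therefore of order $\sqrt n/n^2$, and the rate is of order $n^{-3}$. A related mechanism suppresses Purcell decay in a driven Jaynes--Cummings system \cite{sete}.

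At $\Delta=U_0m$, the total weight of all other states in Eq.~(\ref{cube}) is at most
\begin{equation}
2\sum_{j\ge1}\Big(\frac{\kappa}{jU_0}\Big)^6<2.04\,\Big(\frac{\kappa}{U_0}\Big)^6,
\end{equation}
independently of $N$. For the ratio $U_0=4\kappa$ of Ref.~\cite{zlz} this is below $5\times10^{-4}$. A sufficiently strong pump thus prepares the Fock state $|m,N-m\rangle$ selected by its frequency, without postselection or feedback. Each peak of $\langle a^\dagger a\rangle_{st}/(\eta/\kappa)^2$ rises from about $1/(N+1)$ to nearly one.

For resolved peaks the whole crossover has a short form. Keep $\Delta=U_0m$ and $\nb=\eta^2/\kappa^2$ fixed, and let $U_0/\kappa\to\infty$ in Eq.~(\ref{R}). Then $\kappa\nb R_{m\pm1,m}\to e^{-\nb}$ and $\kappa\nb R_{m,m\pm1}\to{}_1F_1(1;1+\nb;\nb)$, while $\kappa\nb R\to1$ for all other neighboring pairs. The peak height given by Eq.~(\ref{product}) becomes
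\begin{equation}
\pi_m=\frac{\Phi}{\Phi+N},\qquad \Phi=e^{\nb}\,{}_1F_1(1;1+\nb;\nb).
\end{equation}
At $\nb=1$ we have $\Phi=e(e-1)$, so for two atoms a single photon already raises the peak from $1/3$ to $0.70$.

\subsubsection{Reduction to an atomic equation}

We now prove Eq.~(\ref{main}). We may assume that $\delta$ is smaller than any fixed constant, since the left side never exceeds 2. We shall find block-diagonal Hermitian matrices $q$ and $\hat h$, with $\tr q=1$, such that
\begin{equation}\label{red}
\rho_{st}=\cS q+O(\delta),\qquad [h_0,q]=O(\delta),\qquad \cW q-i[\hat h,q]=O(\gamma\delta').
\end{equation}
No bound on $\hat h$ is needed. Let us first show that these relations imply $q=\pi+O(\delta')$, which is Eq.~(\ref{main}).

In case (i) the commutators vanish. By Eq.~(\ref{gamma}), the rates of $\cW/\gamma$ are bounded above and below on the edges of a fixed connected graph. All entries of $e^{\cW/\gamma}$ are then bounded below, and hence
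\begin{equation}\label{mix}
\|e^{\tau\cW}\xi\|\le Ce^{-c\gamma\tau}\|\xi\|\qquad\text{if }\tr\xi=0 .
\end{equation}
Integration over $\tau$ gives $\|q-\pi\|\le C\gamma^{-1}\|\cW q\|\le C\delta'$.

In case (ii), all $\pi_x$ are bounded below by Eq.~(\ref{gamma}). Write $q-\pi=\pi X$, with $X$ Hermitian and block diagonal. Then $\tr(X[\hat h,q])=0$, and detailed balance gives
\begin{equation}
\tr(X\cW q)=-\epsilon^2\sum_{x\ne y}R_{yx}\pi_x\|X_yv_{yx}-v_{yx}X_x\|_2^2\le-c\gamma\|[v,X]\|_2^2 .
\end{equation}
Thus $\|[v,X]\|_2^2\le C\delta'\|X\|_2$, and also $[h_0,X]=O(\delta)$. By irreducibility, these two commutators control the distance of $X$ from the multiples of the identity. That distance controls $X$ itself, because $\tr(\pi X)=0$. We obtain $\|X\|_2^2\le C(\delta'\|X\|_2+\delta^2)$, so $X=O(\delta')$.

For uniqueness, suppose that two steady states differ. The positive and negative parts of their difference are stationary, because a positive trace-preserving map that fixes a Hermitian operator fixes both parts. After normalization they are steady states at distance 2, which contradicts Eq.~(\ref{main}) when $C\delta'<1$.

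\subsubsection{Weak pump}

We derive Eq.~(\ref{red}) for $\eta\le\eta_1$, where $\eta_1$ is a sufficiently small constant. Here $\delta$ is comparable to $\epsilon$, and $\gamma$ to $\epsilon^2/\eta^2$. The difficulty is that $\epsilon/\eta^2$ need not be small.

Define the atomic matrices $M_{jk}=\eta^{-j-k}\tr_f(a^j\rho_{st}a^{\dagger k})$. By Eq.~(\ref{mom}) and the Cauchy--Schwarz inequality, $\|M_{jk}\|_2\le1$. With $Z=1+i\Omega$, stationarity gives
\begin{equation}\label{hier}
jZM_{jk}+kM_{jk}Z^\dagger+ijM_{j-1,k}-ikM_{j,k-1}=-i\epsilon[h,M_{jk}]-i\eta^2[\Omega,M_{j+1,k+1}].
\end{equation}
Let $A=-iZ^{-1}$. The left side vanishes on the family $A^jM_{00}A^{\dagger k}$, so we put
\begin{equation}
e_{jk}=M_{jk}-A^jM_{00}A^{\dagger k},\qquad S=\sup_{j,k}2^{-j-k}\|e_{jk}\|_2\le2,\qquad S_0=\|(M_{00})_o\|_2 .
\end{equation}
Note that $e_{00}=0$. For $j+k\ge1$, the map $X\mapsto jZX+kXZ^\dagger$ has an inverse of norm at most $1/(j+k)$. Equation~(\ref{hier}) therefore yields $S\le S/2+C\epsilon+C\eta^2(S_0+S)$.

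For $j=k=0$, Eq.~(\ref{hier}) reads
\begin{equation}\label{zero}
-i\epsilon[h,M_{00}]-i\eta^2[\Omega,AM_{00}A^\dagger]-i\eta^2[\Omega,e_{11}]=0 .
\end{equation}
Take its Hilbert--Schmidt product with $M_{00}$. The first term drops out, and the last is $O(\eta^2S_0S)$. The second multiplies the block $(y,x)$ by $-i\eta^2\omega_{yx}/(z_x^*z_y)$, whose real part is $-\eta^2\omega_{yx}^2/|z_xz_y|^2$. Hence $S_0\le CS$. For small $\eta_1$ the two inequalities give $S+S_0\le C\epsilon$.

Put $q=\Pi\rho_{st}$ and $Y=\rho_{st}-\cS q$. We have shown that $\|\tr_f(a^jYa^{\dagger k})\|\le C\epsilon(2\eta)^{j+k}$. The matrix elements of $Y$ between photon number states are
\begin{equation}
\langle j|Y|k\rangle=\frac1{\sqrt{j!k!}}\sum_{l\ge0}\frac{(-1)^l}{l!}\tr_f(a^{j+l}Ya^{\dagger k+l}).
\end{equation}
Summing their norms over $j$ and $k$ gives $\|Y\|\le C\epsilon$. This is the first relation in Eq.~(\ref{red}). The diagonal blocks of Eq.~(\ref{zero}) state that $[h,M_{00}]_{xx}=0$. Since $S_0=O(\epsilon)$, the second relation follows.

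For $y\ne x$, stationarity gives $(\rho_{st})_{yx}=i\epsilon\cL_{yx}^{-1}[h,\rho_{st}]_{yx}$, and the inverse has norm $O(\eta^{-2})$ by Eq.~(\ref{decoh}). Inserting $\rho_{st}=\cS q+O(\epsilon)$ and using Eq.~(\ref{I}), we find
\begin{equation}
(M_{00})_{yx}=-i\epsilon\big(I_{yx}v_{yx}q_x-I_{xy}^*q_yv_{yx}\big)+O(\epsilon^2\eta^{-2}).
\end{equation}
Substitution into $-i\epsilon[h,M_{00}]_{xx}=0$ gives $\cW q-i[\hat h,q]=O(\epsilon^3\eta^{-2})$, with
$\hat h_x=\epsilon h_{xx}+\epsilon^2\sum_{y\ne x}(\operatorname{Im}I_{yx})\,v_{xy}v_{yx}$.
This is the third relation. The moment estimate with $j=k=1$ also proves Eq.~(\ref{photon}) in this range.

\subsubsection{Moderate and strong pump}

Let $\eta\ge\eta_1$, where $\eta_1>0$ may now be any fixed number. Then $\gamma$ is comparable to $\epsilon^2\eta^{-6}$, and $\epsilon\eta^{-2}=O(\delta)$. At large $\eta$, tunneling produces level shifts of order $\epsilon^2\eta^{-2}$ and virtual populations of order $\epsilon^2\eta^{-4}$. Both are much larger than the rates, so we absorb them exactly into dressed states.

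Appendix~\ref{appA} constructs a positive trace-preserving linear map $\cD$, which takes block-diagonal atomic states to atom--field states of mean photon number $O(\eta^2)$. For bounded $q$ it satisfies
\begin{align}
\cD q&=\cS q+O(\epsilon\eta^{-2}),& \cL\cD q&=\cD(-i[\hat h,q])+s(q),&\hat h&=\epsilon h_0+O(\epsilon^2\eta^{-2}),\label{dress1}\\
s(q)&=O(\gamma),&\Pi s(q)&=\cW q+O(\gamma\delta').&&\label{dress2}
\end{align}
In particular, $\Pi\cD$ is close to the identity and is invertible.

Choose $T=C_1\ln(2+\eta+1/\epsilon)\ge1$, with $C_1$ so large that $\eta e^{-T}\le\gamma$ and $k(T)\le\delta$. Since $\epsilon T\le C\ln(2+\eta)$ and $\theta\le C\eta^{-2/5}$, we have
\begin{equation}\label{T}
\epsilon\theta(1+\epsilon T)\le C\delta,\qquad T\gamma\le C\delta .
\end{equation}

Write $\rho_{st}=\cD q+r$ with $q=(\Pi\cD)^{-1}\Pi\rho_{st}$, so that $\Pi r=0$ and $\tr q=1$. Put $g=\cL\cD q=-\cL r$. Because $\Pi\cL_0r=-i\epsilon[h_0,\Pi r]=0$, and because $[v,r_d]$ has no diagonal blocks,
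\begin{equation}\label{Pig}
\Pi g=i\epsilon\Pi[v,r_o]=O(\epsilon\|r_o\|).
\end{equation}
Applying $\Pi$ to the second identity in Eq.~(\ref{dress1}) now shows that $[\hat h,q]$, and hence $g$ itself, is $O(\gamma+\epsilon\|r_o\|)$.

Consider the equation $\cL_0r=i\epsilon[v,r]-g$. On its off-diagonal blocks we invert $\cL_0$ by Eq.~(\ref{decoh}). On its diagonal blocks we use
$r_d=e^{T\cL_0}r_d-\int_0^Te^{\tau\cL_0}\cL_0r_d\,d\tau$
and Eq.~(\ref{relax}). The results are
\begin{equation}
\|r_o\|\le C\theta(\epsilon\|r\|+\gamma),\qquad \|r_d\|\le CT(\epsilon\|r_o\|+\gamma).
\end{equation}
By Eq.~(\ref{T}) they combine to $\|r\|\le C\delta\|r\|+CT\gamma$. For small $\delta$ we conclude that
\begin{equation}
\|r\|\le CT\gamma,\qquad \epsilon\|r_o\|\le C\epsilon\theta(1+\epsilon T)\gamma\le C\delta\gamma .
\end{equation}

The first relation in Eq.~(\ref{red}) follows. Since $[\hat h,q]=O(\gamma)$, we have $[h_0,q]=O(\epsilon\eta^{-2})$, which is the second. Equations~(\ref{dress1}) and (\ref{dress2}) give $\Pi g=\cW q-i[\hat h,q]+O(\gamma\delta')$, and Eq.~(\ref{Pig}) gives $\Pi g=O(\gamma\delta)$. This is the third relation, and Eq.~(\ref{main}) is proved.

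Both states in Eq.~(\ref{main}) have $\langle(a^\dagger a)^2\rangle\le C\eta^4$. Cutting off $a^\dagger a$ at a value $n_c$ bounds the left side of Eq.~(\ref{photon}) by $C(n_c\delta'+\eta^4/n_c)$. The choice $n_c=\eta^2/\sqrt{\delta'}$ proves that inequality.

\subsubsection{Approach to the steady state}

It remains to find how fast the steady state is reached. \emph{In case (i), let $\eta\ge\eta_1$, and let $\rho(0)$ satisfy Eq.~(\ref{mom}), as does any atomic state with an empty cavity. Then}
\begin{equation}\label{dyn}
\sup_{\tau\ge0}\big\|\Pi\rho(\tau)-e^{\tau\cW}\Pi\rho(0)\big\|\le C\delta .
\end{equation}

To prove this, we again take $\delta$ small. For any trace-class $Y$ put $Y(\tau)=e^{\tau\cL}Y$, so that $\|Y(\tau)\|\le\|Y\|$. Duhamel's formula about $\cL_0$ and Eq.~(\ref{decoh}) give $\|Y(\tau)_o\|\le C[k(\tau)+\epsilon\theta]\|Y\|$. Only $Y(\tau)_o$ enters the source of the diagonal blocks. Therefore, by Eq.~(\ref{T}), for $\tau\le T$,
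\begin{equation}\label{coarse}
\|Y(\tau)_d-e^{\tau\cL_0}Y_d\|\le C\delta\|Y\|,\qquad
\|\Pi Y(\tau)-\Pi Y\|\le C\delta\|Y\|,\qquad \|Y(T)_o\|\le C\delta\|Y\| .
\end{equation}

Write $\rho(nT)=\cD q^{(n)}+r^{(n)}$ with $\Pi r^{(n)}=0$. In case (i) we have $\cL\cD q=s(q)$, so
\begin{equation}\label{step}
\rho((n+1)T)=\cD q^{(n)}+\int_0^Te^{\tau\cL}s(q^{(n)})\,d\tau+e^{T\cL}r^{(n)} .
\end{equation}
Apply $1-\cD(\Pi\cD)^{-1}\Pi$ and use Eqs.~(\ref{relax}) and (\ref{coarse}). This gives $\|r^{(n+1)}\|\le C\delta\|r^{(n)}\|+CT\gamma$, and hence $\|r^{(n)}\|\le C(2^{-n}+T\gamma)$.

Next apply $\Pi$ to Eq.~(\ref{step}), and put $p^{(n)}=\Pi\rho(nT)=q^{(n)}+O(\delta)$. Equations~(\ref{dress2}) and (\ref{coarse}), together with $e^{T\cW}=1+T\cW+O(T^2\gamma^2)$, give
\begin{equation}
p^{(n+1)}=e^{T\cW}p^{(n)}+\xi^{(n)},\qquad \tr\xi^{(n)}=0,\qquad \|\xi^{(n)}\|\le C\delta(T\gamma+2^{-n}).
\end{equation}
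By Eq.~(\ref{mix}), the accumulated error is at most $C\delta\big(2+T\gamma\sum_{l\ge0}e^{-c\gamma Tl}\big)\le C\delta$. Equation~(\ref{coarse}) covers the times between multiples of $T$, and Eq.~(\ref{dyn}) follows.

For the double well at strong pumping, the populations thus follow a birth--death process with rates
\begin{equation}
w_{m\to m+1}\simeq\frac{2\kappa t^2(m+1)(N-m)}{U_0^2\,\nb_m^3},\qquad
w_{m\to m-1}\simeq\frac{2\kappa t^2m(N-m+1)}{U_0^2\,\nb_m^3},
\end{equation}
and the relaxation time grows as $\eta^6$.

If instead $\epsilon\to0$ first and $\eta$ is small, the rates become $(2\kappa t^2/\eta^2)(m+1)(N-m)$ and $(2\kappa t^2/\eta^2)m(N-m+1)$. The backward generator then maps $m^j$ to $-(2\kappa t^2/\eta^2)j(j+1)m^j$ plus lower powers. The relaxation time is therefore $\eta^2/(4\kappa t^2)$, independently of $N$. For the parameters of Ref.~\cite{zlz} this expression equals $1.6\times10^4/\kappa$, at the lower end of the range found numerically there.

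\section{Summary and remarks}
\label{s4}

We obtained the steady state of atoms in a driven, damped cavity at every pump strength. For the double well it is given by the product (\ref{product}) of the rates (\ref{R}), with the error bound (\ref{main}). The populations pass from equal weights, through the correction $1+2\nb_m$, to the cubed Lorentzian (\ref{cube}). The last limit holds at fixed tunneling and interaction. The same product describes lattices of case (ii) up to $O(\epsilon)$, with all coherences inside the degenerate sectors taken into account. For nondegenerate cavity shifts we also controlled the populations uniformly in time.

The constants in our bounds depend on $N$ and on the cavity shifts, so no thermodynamic limit is claimed. Nor do we claim that the exponent $2/5$ is optimal. For degenerate sectors, our bound retains a term $\epsilon^2$ at infinite pump strength, so the cubic law is established there only for slow atomic motion.

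Finally, the results concern the master equation (\ref{me}). In an atomic experiment, spontaneous emission and higher trap modes limit the usable photon number, and the $\eta^6$ growth of the relaxation time favors a moderate pump. With resolved peaks, the departure from equal populations is already large at one photon. The case $N=1$ may also be tested with a driven qubit under dispersive readout, as in Ref.~\cite{slichter}, with the qubit drive tuned to the zero-photon transition.

\appendix
\section{Construction of the dressed states}
\label{appA}

Effective jump operators are commonly computed by perturbation theory in a non-Hermitian Hamiltonian \cite{reiter}. Here we use an exact invariant subspace of the operator $G$ of Eq.~(\ref{G}). Throughout, $\eta\ge\eta_1$ and $\epsilon\eta^{-2}$ is small. Maps from a sector into the atom--field space are measured in the Hilbert--Schmidt norm.

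Fix $x$. Let $J$ send a vector $\chi$ of sector $x$ to $\chi\otimes|\alpha_x\rangle$, and put
\begin{equation}
P_\perp=1-P_x,\qquad Q=P_x-JJ^\dagger,\qquad G_\perp=\sum_{y\ne x}P_y\otimes G_y .
\end{equation}
We seek $\Psi=J+F+E$, with $F=QF$ and $E=P_\perp E$, such that $G\Psi=\Psi K$ for a matrix $K$ on sector $x$. The three components of this equation are
\begin{align}
K&=-i\epsilon h_{xx}+K',\qquad K'=-i\epsilon J^\dagger vE,\\
G_\perp E&=i\epsilon P_\perp h\Psi+EK,\label{E}\\
G_xF-i\epsilon(h_{xx}F-Fh_{xx})&=i\epsilon QvE+FK'.\label{F}
\end{align}
By Eq.~(\ref{res}), $G_\perp^{-1}=O(\eta^{-2})$. On the range of $Q$, the real part of $G_x=-z_x\ta^\dagger\ta$ is at most $-1$. The term with $h_{xx}$ in Eq.~(\ref{F}) is anti-Hermitian, so the operator on the left has an inverse of norm at most one.

Inverting the left sides of Eqs.~(\ref{E}) and (\ref{F}) defines a map of pairs $(E,F)$. For suitable constants it preserves the set $\|E\|_2\le C_2\epsilon\eta^{-2}$, $\|F\|_2\le C_3\epsilon^2\eta^{-2}$. On this set the Lipschitz constant of the new $F$ with respect to $E$ is $O(1)$, and the other three Lipschitz constants are $O(\epsilon\eta^{-2})$. The map is therefore a contraction in the norm $\|E\|_2+\lambda\|F\|_2$ for a small fixed $\lambda$. Its fixed point satisfies
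\begin{equation}\label{Eexp}
E=i\epsilon G_\perp^{-1}vJ+O(\epsilon^2\eta^{-4}),\qquad F=O(\epsilon^2\eta^{-2}),\qquad K'=O(\epsilon^2\eta^{-2}).
\end{equation}
The range of $\Psi$ lies in the domain of $a^\dagger a$. Since $G=-Za^\dagger a$ plus terms at most linear in $a$ and $a^\dagger$, the equation $G\Psi=\Psi K$ then places it in the domain of every power of $a^\dagger a$.

The jump amplitude $B=\ta\Psi$ is much smaller than these estimates suggest. From $[G,\ta]=Z\ta+i\alpha_x(\Omega-\omega_x)$ we obtain
\begin{equation}
(G-Z)B-BK=i\alpha_x(\Omega-\omega_x)E .
\end{equation}
The components $B_\parallel=P_xB$ and $B_\perp=P_\perp B$ therefore obey
\begin{align}
(G_x-z_x)B_\parallel-i\epsilon(h_{xx}B_\parallel-B_\parallel h_{xx})&=i\epsilon P_xvB_\perp+B_\parallel K',\\
(G_\perp-Z)B_\perp&=i\alpha_x(\Omega-\omega_x)E+i\epsilon P_\perp hB+B_\perp K .
\end{align}
In the first equation the operator on the left again has real part at most $-1$, so $\|B_\parallel\|_2\le C\epsilon\|B_\perp\|_2$. The second equation and Eq.~(\ref{res}) then give $B_\perp=O(\epsilon\eta^{-3})$. Inserting Eq.~(\ref{Eexp}) and comparing with Eq.~(\ref{Rpos}), we find
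\begin{equation}\label{B}
P_yB=i\epsilon\,v_{yx}\otimes\ta\phi_y+O(\epsilon^2\eta^{-5})\quad(y\ne x),\qquad B_\parallel=O(\epsilon^2\eta^{-3}).
\end{equation}

Since $\Psi^\dagger\Psi=1+O(\epsilon^2\eta^{-4})$, we may replace $\Psi$ by the isometry $\Psi(\Psi^\dagger\Psi)^{-1/2}$. This preserves Eq.~(\ref{B}) and the estimates $\Psi=J+O(\epsilon\eta^{-2})$ and $K=-i\epsilon h_{xx}+O(\epsilon^2\eta^{-2})$. Now $K=\Psi^\dagger G\Psi$. Because $G+G^\dagger=-2\ta^\dagger\ta$, we have $K=-i\hat h_x-B^\dagger B$ with $\hat h_x$ Hermitian. For a matrix $X$ on sector $x$, Eq.~(\ref{G}) gives exactly
\begin{equation}
\cL(\Psi X\Psi^\dagger)=\Psi(-i[\hat h_x,X])\Psi^\dagger+\Big(2BXB^\dagger-\Psi\{B^\dagger B,X\}\Psi^\dagger\Big).
\end{equation}

Define $\cD q$ as the sum of $\Psi q_x\Psi^\dagger$ over the sectors, each with its own $\Psi$. Define $s(q)$ as the corresponding sum of the terms in large parentheses. Then Eq.~(\ref{dress1}) holds and $s(q)=O(\gamma)$. The photon number is $O(\eta^2)$ because $a\Psi=\alpha_x\Psi+B$.

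By Eqs.~(\ref{Rpos}) and (\ref{B}), the components $P_yB$ with $y\ne x$ contribute $\cW q+O(\gamma\epsilon\eta^{-2})$ to $\Pi s(q)$. Up to the same error, $B_\parallel$ contributes
\begin{equation}
2\tr_f(B_\parallel q_xB_\parallel^\dagger)-\{B_\parallel^\dagger B_\parallel,q_x\}=O(\epsilon^2\gamma).
\end{equation}
This traceless matrix vanishes when the sector is one-dimensional. Equation~(\ref{dress2}) follows in both cases.

\section{Auxiliary inequalities}
\label{appB}

\emph{Decoherence.} In sector $x$, an initial coherent state $|\beta\rangle$ stays coherent, with amplitude $\beta_x(s)=\alpha_x+(\beta-\alpha_x)e^{-z_xs}$. The standard input--output solution \cite{gardiner} is
\begin{equation}\label{dil}
e^{\tau\cL_{yx}}Y=\tr_{\rm out}\big(V_yYV_x^\dagger\big),\qquad
V_x|\beta\rangle=e^{-i\eta\int_0^\tau\operatorname{Re}\beta_x\,ds}\,|\beta_x(\tau)\rangle\otimes|\sqrt2\,\beta_x(\cdot)\rangle .
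\end{equation}
Here $V_x$ is an isometry, and the last factor is a coherent state of the output modes $L^2(0,\tau)$.

For $y\ne x$, let $\psi$ be the projection of the constant function 1 onto the orthogonal complement of $e^{-z_xs}$ and $e^{-z_ys}$ in $L^2(0,\tau)$. On this complement the output does not depend on $\beta$. Hence $V_x$ is the tensor product of an isometry and the fixed vector $|\sqrt2\alpha_x\psi\rangle$, and likewise for $V_y$. Taking the overlap of the two vectors gives
\begin{equation}
\|e^{\tau\cL_{yx}}Y\|\le\exp\big(-|\alpha_x-\alpha_y|^2\|\psi\|_2^2\big)\|Y\|,\qquad
|\alpha_x-\alpha_y|=\frac{\eta|\omega_{yx}|}{|z_xz_y|}.
\end{equation}
This remains true when $Y$ also acts on the atoms.

By construction, $(\partial_s+z_x)(\partial_s+z_y)\psi=z_xz_y$. Multiply by $\varphi=s^2(\tau-s)^2$ and integrate by parts twice. For $\tau\le1$,
\begin{equation}
|z_xz_y|\frac{\tau^5}{30}\le\|\psi\|_2\,\|(\partial_s-z_x)(\partial_s-z_y)\varphi\|_2\le C\tau^{5/2}\|\psi\|_2 .
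\end{equation}
Thus $\|\psi\|_2^2\ge c\tau^5$. The semigroup property extends the bound to $\tau\ge1$, and the atomic rotation does not change the norm. This proves Eq.~(\ref{decoh}).

\emph{Relaxation within a sector.} Under $\cL_0$, the expectation of $\ta^\dagger\ta$ in sector $x$ decays as $e^{-2\tau}$. For a state of mean photon number $O(\eta^2)$, the probability of finding the field outside $|\alpha_x\rangle$ is thus at most $w=C\eta^2e^{-2\tau}$. By the gentle measurement inequality \cite{winter}, projecting onto $|\alpha_x\rangle$ changes the block by at most $2\sqrt w$ in trace norm. The block is therefore within $O(\sqrt w)$ of the product of its atomic part and $\sigma_x$. In a combination with $\Pi Y=0$ these products cancel, which proves Eq.~(\ref{relax}).

\emph{Photon moments.} The full semigroup is given by the Dyson series in the bounded operator $H_a$ about Eq.~(\ref{dil}), and it preserves the finiteness of all photon moments. For $N_j=\langle a^{\dagger j}a^j\rangle$, Eq.~(\ref{me}) and the Cauchy--Schwarz inequality give
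\begin{equation}
\dot N_j\le-2jN_j+2j\eta\sqrt{N_jN_{j-1}},\qquad N_0=1 .
\end{equation}
By induction on $j$, the set (\ref{mom}) is invariant, and $\limsup_{\tau\to\infty}N_j\le\eta^{2j}$ for every initial state with finite moments. The set is convex and compact in trace norm, so time averages in it have a stationary limit point.

Any steady state is a trace-norm limit of states with bounded photon number. Evolving these for arbitrarily long times does not increase their distance from it. Lower semicontinuity of $N_j$ then gives Eq.~(\ref{mom}) for that steady state. The case $j=1$ is the bound of Ref.~\cite{zlz}.

\emph{Resolvents.} Let $y\ne x$, and take a unit vector in the domain of $a^\dagger a$. The real and imaginary parts of $-\langle G_y\rangle$ are $\langle\ta^\dagger\ta\rangle$ and $\omega_x\langle\ta^\dagger\ta\rangle+\omega_{yx}\langle a^\dagger a\rangle$. Since $\alpha_x=a-\ta$, it follows that
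\begin{equation}
|\alpha_x|^2\le2\big(\langle a^\dagger a\rangle+\langle\ta^\dagger\ta\rangle\big)\le C|\langle G_y\rangle| .
\end{equation}
For $G_y-z_y$ the two parts are increased by $1$ and $\omega_y$, respectively, and the same argument applies. The adjoints have the same domain and obey the same bounds. Both operators are therefore invertible and satisfy Eq.~(\ref{res}).

\begin{thebibliography}{99}
\bibitem{review} H. Ritsch, P. Domokos, F. Brennecke, and T. Esslinger, Rev. Mod. Phys. {\bf 85}, 553 (2013).
\bibitem{mekhov} I.~B. Mekhov, C. Maschler, and H. Ritsch, Nature Physics {\bf 3}, 319 (2007).
\bibitem{reduction} I.~B. Mekhov and H. Ritsch, arXiv:0904.4210.
\bibitem{zlz} J.-M. Zhang, W.-M. Liu, and D.-L. Zhou, \emph{Cavity QED with cold atoms trapped in a double-well potential}, arXiv:0710.3092.
\bibitem{halati} C.-M. Halati, A. Sheikhan, and C. Kollath, arXiv:2004.11807.
\bibitem{rosch} A.~V. Bezvershenko, C.-M. Halati, A. Sheikhan, C. Kollath, and A. Rosch, Phys. Rev. Lett. {\bf 127}, 173606 (2021).
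\bibitem{tolle} L. Tolle, S.~B. J\"ager, A. Sheikhan, C. Kollath, and C.-M. Halati, arXiv:2607.21296.
\bibitem{gambetta06} J. Gambetta \emph{et al.}, Phys. Rev. A {\bf 74}, 042318 (2006).
\bibitem{gambetta08} J. Gambetta \emph{et al.}, Phys. Rev. A {\bf 77}, 012112 (2008).
\bibitem{slichter} D.~H. Slichter, C. M\"uller, R. Vijay, S.~J. Weber, A. Blais, and I. Siddiqi, arXiv:1512.04006.
\bibitem{azouit} R. Azouit, A. Sarlette, and P. Rouchon, arXiv:1603.04630.
\bibitem{klimov} S.~M. Chumakov, A.~B. Klimov, and C. Saavedra, Phys. Rev. A {\bf 61}, 033814 (2000).
\bibitem{sete} E.~A. Sete, J.~M. Gambetta, and A.~N. Korotkov, arXiv:1401.5545.
\bibitem{reiter} F. Reiter and A.~S. S{\o}rensen, Phys. Rev. A {\bf 85}, 032111 (2012).
\bibitem{gardiner} C.~W. Gardiner and M.~J. Collett, Phys. Rev. A {\bf 31}, 3761 (1985).
\bibitem{winter} A. Winter, IEEE Trans. Inf. Theory {\bf 45}, 2481 (1999); T. Ogawa and H. Nagaoka, IEEE Trans. Inf. Theory {\bf 53}, 2261 (2007).
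\end{thebibliography}
\end{document}
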